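\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Well-posedness of a stochastic degenerate fractional problem]
{A short proof of well-posedness for a fractional degenerate
parabolic-hyperbolic equation with noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
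We give a short proof of the theorem of Bhauryal, Koley and Vallet on
stochastic conservation laws with nonlinear, degenerate fractional diffusion in
$\R^d$. It covers existence and uniqueness of entropy solutions, fractional
regularity, $L^1$ contraction and the $BV$ bound, under the original
assumptions. It\^o's product rule shows that the Kru\v{z}kov constant in the
entropy inequality can be replaced by an It\^o process. We take for this process
the solution of a Lipschitz difference equation. The resulting estimate gives
uniqueness and stability, and shows that the approximations are Cauchy. The proof
uses no viscous problem, no compactness argument, no Young measures and no
doubling of the time variable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
du+\big[\LL A(u)-\Div f(u)\big]\,dt=g(u)\cdot dW
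   &\text{in } Q_T=(0,T)\times\R^d,\\
u(0,\cdot)=u_0 &\text{in }\R^d.
\end{cases}
\end{equation}
The flux $f$ is Lipschitz. The function $A$ is Lipschitz and non-decreasing, and
may be constant on intervals. The operator $\LL=(-\Delta)^\lambda$,
$0<\lambda<1$, is given by
\[
\LL\phi(x)=\mathrm{P.V.}\int_{\R^d}\big(\phi(x)-\phi(x+z)\big)\,\mu(dz),
\qquad \mu(dz)=c_\lambda|z|^{-d-2\lambda}\,dz .
\]
The noise $W=(W^j)_{j\ge1}$ is a sequence of independent Brownian motions on a
stochastic basis $(\Omega,\mathcal F,\PP,(\mathcal F_t))$ satisfying the usual
conditions. Its coefficient is a map $g=(g_j):\R\to\ell^2$, and
$g(u)\cdot dW=\sum_jg_j(u)\,dW^j$. In \cite{BKV} this term is written
$\Phi(u)\,dW$, and $|g|^2$ is written $\mathbb G^2$.

\subsection{Stochastic Entropy Formulation}

The entropy condition treats the small and the large jumps of $\LL$ separately.
For $r>0$ and $0\le h\le r$, put
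\[
\LL_{h,r}\phi(x)=\int_{h<|z|\le r}\big(\phi(x)-\phi(x+z)\big)\,\mu(dz),\qquad
\LL^r\phi(x)=\int_{|z|>r}\big(\phi(x)-\phi(x+z)\big)\,\mu(dz),
\]
with a principal value if $h=0$. The operator $\LL^r$ is bounded on $L^2(\R^d)$.
Integrals in $x$ or $y$ without a domain are over $\R^d$.

\begin{defi}[Entropy and entropy flux]\label{def:entropy}
An \emph{entropy} is a convex function $\eta\in C^2(\R)$ such that $\eta''$ has
compact support. For a scalar or vector valued Lipschitz function $B$ we write
$B^\eta(a)=\int_0^a\eta'(s)B'(s)\,ds$.
\end{defi}

\begin{defi}[Stochastic Entropy Solution]\label{def:solution}
A predictable $L^2(\R^d)$-valued process
$u\in L^\infty(0,T;L^2(\Omega\times\R^d))$ is a \emph{stochastic entropy
solution} of \eqref{eq:main} if for every entropy $\eta$, every $r>0$ and every
$0\le\varphi\in C^{1,2}_c([0,T)\times\R^d)$, almost surely,
\begin{equation}\label{eq:entropy}
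\begin{aligned}
0\le{}&\int\eta(u_0)\varphi(0)\,dx
+\int_{Q_T}\Big[\eta(u)\partial_t\varphi
   +\tfrac12\eta''(u)|g(u)|^2\varphi\Big]dx\,dt\\
&+\int_0^T\Big(\int\eta'(u)g(u)\varphi\,dx\Big)\cdot dW
+\int_0^T\cD_r\big(u(t),\eta,\varphi(t)\big)\,dt,
\end{aligned}
\end{equation}
where
\[
\cD_r(v,\eta,\phi)=-\int\Big[f^\eta(v)\cdot\nabla\phi
+A^\eta(v)\,\LL_{0,r}\phi+\eta'(v)\,\phi\,\LL^rA(v)\Big]dx .
\]
\end{defi}

\begin{rem}
This is \cite[Definition 1.2]{BKV}, with the entropies normalised so that every
term is finite. Appendix~\ref{app} checks that nothing is lost by the
normalisation, for existence or for uniqueness.
\end{rem}

\subsection{Earlier works and outline of this paper}

Without noise, Kru\v{z}kov's theory \cite{Kruzkov} was extended to fractional
diffusion by Alibaud \cite{Alibaud} and by Cifani and Jakobsen \cite{CJ}. With
multiplicative noise, doubling the time variable produces anticipating
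integrands. For first order equations, Feng and Nualart \cite{FN} dealt with them
by adding a condition to the notion of solution. Bauzet, Vallet and Wittbold
\cite{BVW} compared an entropy solution with a viscous one instead. Karlsen and
Storr{\o}sten \cite{KS} built Malliavin differentiable Kru\v{z}kov constants into
the definition, and Debussche and Vovelle \cite{DV} used a kinetic formulation.
For a linear fractional term, see \cite{BKV0} for entropy solutions and
\cite{Chaudhary} for kinetic solutions on the torus.

Well-posedness of \eqref{eq:main} is the main theorem of Bhauryal, Koley and
Vallet \cite[Theorem 2.2]{BKV}. They first construct viscous solutions, using a
fourth order regularisation, weighted estimates, Skorokhod's representation and
the Gy\"ongy--Krylov argument. They then double all variables and take eight
successive limits to reach a Kato inequality for Young measures. Uniqueness
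follows with a test function from \cite{EJ}, built from the viscosity solution of
a fully nonlinear nonlocal equation. We know of no essentially different proof in
this generality.

The proof given here has two ingredients.
\begin{itemize}
\item[(a)] The entropy inequality says that $\int\eta(u(t))\phi\,dx$ is an It\^o
process minus a non-decreasing process. The product rule therefore lets us
replace the Kru\v{z}kov constant by a real It\^o process
(Lemma~\ref{lem:subst}). Only one time variable occurs, and the noise terms
disappear before the space variable is doubled.
\item[(b)] We replace $\Div f$ by monotone difference quotients and $\LL$ by
$\LL^h$. The new equation is Lipschitz in $L^2(\R^d)$, so Picard iteration solves
it, and its solution is a real It\^o process at almost every point. By (a), all
exact solutions and all finer approximations are close to this solution, and
hence to each other (Lemma~\ref{lem:kato}). This one estimate yields uniqueness,
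existence and contraction.
\end{itemize}

Several of the ideas are borrowed. The product rule at equal times is the device
of the kinetic theory \cite{DV}; here it is applied directly to the entropy
inequality. Random Kru\v{z}kov constants appear in \cite{KS}. Comparison with a
regular approximation, through a mollifier in the Kru\v{z}kov constant, comes
from \cite{BVW}. Removing the smoothing of the absolute value before treating the
nonlocal term is an idea of \cite{BKV}, and the large jumps are handled as in
\cite{Alibaud,CJ}. Lemma~\ref{lem:kato} is an estimate of Kuznetsov's type
\cite{Kuznetsov}, with a weight of the kind used in \cite{BV}. For stochastic
porous media equations, existence is derived from an $L^1$ Cauchy estimate in
\cite{DGG}. Our approximation is a Lax--Friedrichs scheme \cite{CM} with a
continuous space variable, as in \cite{DHL}. Koley and Vallet \cite{KV} obtained
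convergence rates for monotone schemes for \eqref{eq:main} on a grid, for bounded
$BV$ data, taking well-posedness from \cite{BKV}.

Section~\ref{sec:tech} contains the assumptions and the statements. The main
theorem is proved in Section~\ref{sec:main}, and the approximate solutions are
constructed in Section~\ref{sec:approx}. No result of \cite{BKV} is used. The
further results of that paper, on the viscous problem, the dependence on $A$ and
$x$-dependent noise, are not discussed.

\section{Technical Framework and Statement of the Main Results}\label{sec:tech}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, and set
$\|v\|_{BV}=\|v\|_1+TV(v)$ and $\sgn0=0$. Predictable $L^2(\R^d)$-valued
processes are identified with functions of $(\omega,t,x)$ that are measurable for
the product of the predictable and Borel $\sigma$-fields. The assumptions are
those of \cite{BKV}, with a common Lipschitz constant $L>0$.
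\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} $u_0\in L^2(\R^d)$ is deterministic.
\item $f:\R\to\R^d$ is $L$-Lipschitz and $f(0)=0$.
\item $A:\R\to\R$ is $L$-Lipschitz and non-decreasing, and $A(0)=0$.
\item\label{A4} $g:\R\to\ell^2$ is $L$-Lipschitz and $g(0)=0$.
\end{enumerate}

From stochastic calculus we need It\^o's isometry, It\^o's formula and the product
rule for real semimartingales, and the stochastic Fubini theorem
\cite{DPZ,Protter}. The last is used in the following form. Let
$H(\omega,t,\xi)$ be $\ell^2$-valued, predictable and square integrable on
$\Omega\times(0,T)\times U$, where $U\subset\R^n$ is a Borel set. Then
$\int_0^tH\cdot dW$ has a jointly measurable version that is continuous in $t$.
If $U$ is bounded, integration over $U$ commutes with the It\^o integral.

To define the approximation, let $e$ range over the $2d$ vectors
$\pm e_1,\dots,\pm e_d$ and put
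\[
B_e(a)=\tfrac12\big(La+e\cdot f(a)\big),\qquad
D^h_e\phi(x)=\frac{\phi(x+he)-\phi(x)}{h}\quad(h>0),\qquad
D^0_e=e\cdot\nabla .
\]
Like $A$, each $B_e$ is $L$-Lipschitz and non-decreasing and vanishes at $0$.
Moreover $\sum_ee\,B_e=f$, and the adjoint of $D^h_e$ is $D^h_{-e}$. For
$\phi\in C^2$ and $0\le h\le r$, Taylor's formula and the symmetry of $\mu$ give
\begin{equation}\label{eq:taylor}
\begin{aligned}
|D^h_e\phi(x)-e\cdot\nabla\phi(x)|&\le r\sup_{|z|\le r}|\nabla^2\phi(x+z)|,\\
|\LL_{h,r}\phi(x)|&\le Cr^{2-2\lambda}\sup_{|z|\le r}|\nabla^2\phi(x+z)| .
\end{aligned}
\end{equation}
If $\phi$ has compact support, then $D_e^h\phi$ and $\LL_{h,r}\phi$ have compact
support and integral zero.

For $h>0$ let $\cA_h(v)=\sum_eD^h_eB_e(v)-\LL^hA(v)$. The approximate problem is
\begin{equation}\label{eq:approx}
u_h(t,x)=u_0(x)+\int_0^t\cA_h(u_h(s))(x)\,ds+\int_0^tg(u_h(s,x))\cdot dW(s)
\qquad\text{for a.e. }x .
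\end{equation}
For $h\ge0$, we call $u$ an \emph{$h$-entropy solution} if it satisfies
Definition~\ref{def:solution} for all positive $r\ge h$, with $\cD_r$ replaced by
\[
\cD_{h,r}(v,\eta,\phi)=\int\Big[\sum_eB_e^\eta(v)\,D^h_{-e}\phi
-A^\eta(v)\,\LL_{h,r}\phi-\eta'(v)\,\phi\,\LL^rA(v)\Big]dx .
\]
Since $\sum_ee\,B_e^\eta=f^\eta$, we have $\cD_{0,r}=\cD_r$. So the $0$-entropy
solutions are exactly the stochastic entropy solutions.

\begin{thm}[Approximate Solutions]\label{thm:approx}
Assume \ref{A1}--\ref{A4} and let $h>0$. Then \eqref{eq:approx} has a predictable
solution $u_h\in C([0,T];L^2(\Omega\times\R^d))$. It is an $h$-entropy solution,
and for all $t\in[0,T]$,
\begin{equation}\label{eq:energy}
\E\|u_h(t)\|_2^2+\frac1L\,\E\int_0^t\!\int_{|z|>h}
\big\|A(u_h(s,\cdot+z))-A(u_h(s))\big\|_2^2\,\mu(dz)\,ds
\le e^{L^2t}\|u_0\|_2^2 .
\end{equation}
\end{thm}

The main theorem is the following. Values at a given time refer, as in
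\cite{BKV}, to the weakly continuous representative.

\begin{thm}[Existence and Uniqueness]\label{thm:main}
Under \ref{A1}--\ref{A4}, problem \eqref{eq:main} has exactly one stochastic
entropy solution $u$. It has a representative that is weakly continuous from
$[0,T]$ to $L^2(\Omega\times\R^d)$, and
$A(u)\in L^2(\Omega\times(0,T);H^\lambda(\R^d))$. If $v$ is the solution with
datum $v_0\in L^2(\R^d)$ and $u_0-v_0\in L^1(\R^d)$, then
\begin{equation}\label{eq:contraction}
\E\|u(t)-v(t)\|_1\le\|u_0-v_0\|_1\qquad\text{for every }t\in[0,T].
\end{equation}
If $u_0\in BV(\R^d)$, then $\E\|u(t)\|_{BV}\le\|u_0\|_{BV}$ for every
$t\in[0,T]$.
\end{thm}

\section{Proof of Theorem \ref{thm:main}: Existence and Uniqueness of Entropy
Solutions}\label{sec:main}

\subsection{Kato's inequality}

We begin by replacing the Kru\v{z}kov constant with a process.

\begin{lem}\label{lem:subst}
Let $u$ be an $h$-entropy solution, let $r>0$ with $r\ge h$, and let
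$0\le\phi\in C_c^2(\R^d)$. Let $V$ be a real It\^o process with
$dV=b\,dt+g(V)\cdot dW$, where $V_0\in\R$ and $b,V\in L^2(\Omega\times(0,T))$.
Then for a.e.\ $t$,
\begin{align*}
\E\int|u(t)-V_t|\,\phi\,dx\le{}&\int|u_0-V_0|\,\phi\,dx
-\E\int_0^t\!\!\int\sgn(u-V)\big(\LL^rA(u)+b\big)\phi\,dx\,ds\\
&+\E\int_0^t\!\!\int\Big[\sum_e|B_e(u)-B_e(V)|\,D^h_{-e}\phi
-|A(u)-A(V)|\,\LL_{h,r}\phi\Big]dx\,ds .
\end{align*}
\end{lem}

\begin{proof}
\textbf{Step 1} (The product rule). Fix an entropy $\eta$. The processes
\[
Z=\int\eta(u)\phi\,dx,\qquad
\sigma=\int\eta'(u)g(u)\phi\,dx,\qquad
\alpha=\cD_{h,r}(u,\eta,\phi)+\frac12\int\eta''(u)|g(u)|^2\phi\,dx
\]
are predictable and bounded by $C(1+\|u(t)\|_2)$. Let
\[
X_t=\int\eta(u_0)\phi\,dx+\int_0^t\alpha\,ds+\int_0^t\sigma\cdot dW .
\]
For $0\le\theta\in C_c^1([0,T))$, the entropy inequality with
$\varphi=\theta(t)\phi(x)$ reads
\[
0\le\theta(0)X_0+\int_0^T\theta\,dX+\int_0^TZ\theta'\,dt
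=-\int_0^T(X-Z)\,\theta'\,dt .
\]
By separability, almost surely this holds for all such $\theta$ at once. Taking
$\theta(0)=0$ shows that $X-Z$ agrees a.e.\ with a non-decreasing function.
Taking $\theta$ non-increasing shows that this function is non-negative. Its
right-continuous version $N_t=\lim_nn\int_t^{t+1/n}(X-Z)\,ds$, $0\le t<T$, is
adapted by the usual conditions. Thus $Z$ coincides $\PP\otimes dt$-a.e.\ with
the semimartingale $X-N$, and also with its left limits.

Let $Y\ge0$ be an It\^o process with $dY=\beta\,dt+\tau\cdot dW$. Apply the
product rule to $(X-N)Y$. The bracket of $N$ and $Y$ vanishes because $Y$ is
continuous, and $-N_0Y_0-\int_{(0,t]}Y\,dN\le0$. Hence, for a.e.\ $(\omega,t)$,
\begin{equation}\label{eq:product}
Z_tY_t\le X_0Y_0+\int_0^t(\alpha Y+Z\beta+\sigma\cdot\tau)\,ds
+\int_0^t(Y\sigma+Z\tau)\cdot dW .
\end{equation}

\noindent\textbf{Step 2} (Integrating over the Kru\v{z}kov constant). Let
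$\varrho$ be the standard even mollifier on $\R$ with support $[-\delta,\delta]$.
For $k\in\R$, use \eqref{eq:product} with
\begin{equation}\label{eq:etak}
\eta=\eta^k:=(|\cdot|*\varrho)(\cdot-k),\qquad Y=\varrho(V-k).
\end{equation}
By It\^o's formula, $\beta=\varrho'(V-k)\,b+\frac12\varrho''(V-k)|g(V)|^2$ and
$\tau=\varrho'(V-k)\,g(V)$.

We integrate \eqref{eq:product} over $k\in\R$. To justify this, stop when $|V|$
first reaches $n$. Until then only $|k|\le n+\delta$ contributes. For these $k$
the bounds on $Z,\sigma,\alpha$ are uniform, $Y$ and $\tau$ are bounded, and
$|\beta|\le C(1+|b|)$. So the ordinary and stochastic Fubini theorems apply. As
$V$ has bounded paths, we may then let $n\to\infty$.

Put $\eta_\delta=|\cdot|*\varrho*\varrho$. For $i,j\ge0$,
\[
\int_\R(\eta^k)^{(i)}(a)\,\varrho^{(j)}(V-k)\,dk
=(-1)^j\,\eta_\delta^{(i+j)}(a-V).
\]
Since $\cD_{h,r}$ is linear in $\eta$, this gives
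\begin{align*}
\int_\R\alpha Y\,dk&=\cD_{h,r}\big(u,\eta_\delta(\cdot-V),\phi\big)
   +\frac12\int\eta_\delta''(u-V)|g(u)|^2\phi\,dx,\\
\int_\R Z\beta\,dk&=-\int\eta_\delta'(u-V)\,b\,\phi\,dx
   +\frac12\int\eta_\delta''(u-V)|g(V)|^2\phi\,dx,\\
\int_\R\sigma\cdot\tau\,dk&=-\int\eta_\delta''(u-V)\,g(u)\cdot g(V)\,\phi\,dx,\\
\int_\R(Y\sigma+Z\tau)\,dk&=\int\eta_\delta'(u-V)\big(g(u)-g(V)\big)\phi\,dx .
\end{align*}
The last process is square integrable, so its It\^o integral has mean zero. The
three terms containing $\eta_\delta''$ form a square. Therefore, for a.e.\ $t$,
\begin{align*}
\E\int\eta_\delta(u(t)-V_t)\phi\,dx\le{}&\int\eta_\delta(u_0-V_0)\phi\,dx
+\E\int_0^t\cD_{h,r}\big(u,\eta_\delta(\cdot-V),\phi\big)\,ds\\
&+\E\int_0^t\!\!\int\Big[\tfrac12\eta_\delta''(u-V)\,|g(u)-g(V)|^2
-\eta_\delta'(u-V)\,b\Big]\phi\,dx\,ds .
\end{align*}

\noindent\textbf{Step 3} (The limit $\delta\to0$ along a sequence). The function
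$\eta_\delta''=2\varrho*\varrho$ is at most $C/\delta$ and is supported in
$[-2\delta,2\delta]$. By \ref{A4},
$\eta_\delta''(u-V)|g(u)-g(V)|^2\le C\delta$. Next, $\eta_\delta\to|\cdot|$
uniformly, $|\eta_\delta'|\le1$, and $\eta'_\delta\to\sgn$ everywhere. For
$B\in\{A,B_e\}$ the flux $B^{\eta_\delta(\cdot-V)}(u)$ is bounded by $L|u|$. As
$B$ is non-decreasing, it converges to
\[
\int_0^u\sgn(a-V)B'(a)\,da=|B(u)-B(V)|-|B(V)| .
\]
The term $|B(V)|$ does not depend on $x$, so its integrals against
$D^h_{-e}\phi$ and $\LL_{h,r}\phi$ vanish. Dominated convergence finishes the
proof.
\end{proof}

Solutions need not be integrable in $x$, so we compare them with the weights
\[
w_R(x)=\big(1+|x/R|^2\big)^{-(d+2\lambda)/2},\qquad R\ge1 .
\]
These belong to $L^1\cap L^2$, are comparable with one another, and increase to
$1$ as $R\to\infty$.

\begin{lem}\label{lem:weight}
There is $C_0=C_0(d,\lambda)$ such that for all $R\ge1$, $r>0$ and $x\in\R^d$,
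\[
\sup_{|z|\le1}\big(w_R+|\nabla w_R|+|\nabla^2w_R|\big)(x+z)\le C_0w_R(x),\qquad
|\nabla w_R(x)|+|\LL^rw_R(x)|\le C_0R^{-\lambda}w_R(x).
\]
\end{lem}

\begin{proof}
Since $\LL^rw_R(x)=R^{-2\lambda}(\LL^{r/R}w_1)(x/R)$, it suffices to treat
$w=w_1$. The first bound follows by differentiation. By \eqref{eq:taylor}, it
controls the part $|z|\le1$ of $\LL^rw$. For $|z|>1$ we have
$|z|^{-d-2\lambda}\le Cw(z)$. One of $|z|$ and $|x+z|$ is at least $|x|/2$, so
$w(z)w(x+z)\le Cw(x)\big(w(z)+w(x+z)\big)$. Hence
$\int_{|z|>1}\big(w(x)+w(x+z)\big)\mu(dz)\le Cw(x)$.
\end{proof}

We can now prove the weighted Kato inequality on which the theorem rests.

\begin{lem}\label{lem:kato}
Let $0<r\le1$, $\eps=r^{(1-\lambda)/3}$ and $h,h'\in[0,r]$. Let $u$ be an
$h$-entropy solution and $v$ an $h'$-entropy solution, with data
$u_0,v_0\in L^2(\R^d)$. Then for $R\ge1$ and a.e.\ $t$,
\begin{equation}\label{eq:kato}
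\E\int|u(t)-v(t)|\,w_R\,dx\le e^{\kappa TR^{-\lambda}}\int|u_0-v_0|\,w_R\,dx
+C\Big(\eps+\sup_{|z|\le\eps}\|v_0(\cdot+z)-v_0\|_2\Big).
\end{equation}
Here $\kappa=2dLC_0$. The constant $C$ depends only on $d,\lambda,L,T,R$ and on
an upper bound for $\|v_0\|_2$ and for the norms of $u$ and $v$ in
$L^2(\Omega\times Q_T)$.
\end{lem}

\begin{proof}
Let $v_r$ be the solution of \eqref{eq:approx} with parameter $r$ and datum
$v_0$. We compare both $u$ and $v$ with $v_r$. Write $w=w_R$, let $\rho_\eps$ be
the standard mollifier on $\R^d$ supported in $\{|x|\le\eps\}$, and set
\[
\psi(x,y)=w(x)\rho_\eps(x-y),\qquad
\chi(x,y)=\eps^{-d-2}\,w(x)\,\mathbf 1_{\{|x-y|\le2\eps\}} .
\]
Note that $r\le\eps\le1$. By Lemma~\ref{lem:weight}, for $|z|\le r$ the
derivatives of $\psi$ of order at most two at $(x+z,y)$ and at $(x,y+z)$ are
bounded by $C\chi(x,y)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:chi}
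\iint\big(|p(x)|+|q(y)|\big)\chi\,dx\,dy
\le C\eps^{-2}\|w\|_2\big(\|p\|_2+\|q\|_2\big),\qquad p,q\in L^2(\R^d).
\end{equation}
This also shows that the integrals below converge absolutely.

\smallskip
\noindent\textbf{Step 1} (Doubling the space variable). At time $s$, write
\[
U(x,y)=u(s,x)-v_r(s,y),\qquad
[B](x,y)=\big|B(u(s,x))-B(v_r(s,y))\big|\quad\text{for }B\in\{A,B_e\}.
\]
Thus $[B]\le L|U|$. Let
\[
m(s)=\E\iint|U|\,\psi\,dx\,dy,\qquad m_0=\iint|u_0(x)-v_0(y)|\,\psi\,dx\,dy .
\]
For a.e.\ $y$, Lemma~\ref{lem:subst} applies with $V=v_r(\cdot,y)$,
$b=\cA_r(v_r)(y)$ and $\phi=\psi(\cdot,y)$. Integrating over $y$, we get
$m(t)\le m_0+\E\int_0^t(I_1+I_2+I_3)\,ds$ for a.e.\ $t$, where
\begin{align*}
I_1&=\sum_e\iint\Big([B_e]\,D^h_{-e,x}\psi
   -\sgn(U)\,\big(D^r_eB_e(v_r)\big)(y)\,\psi\Big)dx\,dy,\\
I_2&=-\iint\sgn(U)\Big(\big(\LL^rA(u)\big)(x)-\big(\LL^rA(v_r)\big)(y)\Big)
   \psi\,dx\,dy,\\
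I_3&=-\iint[A]\;\big(\LL_{h,r}\psi(\cdot,y)\big)(x)\,dx\,dy .
\end{align*}
A subscript $x$ or $y$ indicates the variable in which an operator acts.

\smallskip
\noindent\textbf{Step 2} (The three terms). For non-decreasing $B$ and real
$a,a',c,c'$,
\begin{equation}\label{eq:sign}
\sgn(a-c)\Big[\big(B(a')-B(c')\big)-\big(B(a)-B(c)\big)\Big]
\le|B(a')-B(c')|-|B(a)-B(c)| .
\end{equation}
We use this with $a=u(x)$ and $c=v_r(y)$.

The choice $a'=a$, $c'=v_r(y+re)$ gives
$-\sgn(U)\big(D^r_eB_e(v_r)\big)(y)\le D^r_{e,y}[B_e]$. Hence
\[
I_1\le\sum_e\iint[B_e]\big(D^h_{-e,x}\psi+D^r_{-e,y}\psi\big)dx\,dy
\le2dL\iint|U|\big(|\nabla w(x)|\rho_\eps(x-y)+Cr\chi\big)dx\,dy,
\]
by \eqref{eq:taylor} and the identity
$(\nabla_x+\nabla_y)\psi=\nabla w(x)\rho_\eps(x-y)$.

The choice $a'=u(x+z)$, $c'=v_r(y+z)$, followed by a shift of both variables,
gives
\[
I_2\le\int_{|z|>r}\iint\big([A](x+z,y+z)-[A](x,y)\big)\psi\,dx\,dy\,\mu(dz)
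=-\iint[A]\,\LL^rw(x)\,\rho_\eps(x-y)\,dx\,dy .
\]

Finally, $I_3\le Cr^{2-2\lambda}\iint|U|\chi\,dx\,dy$ by \eqref{eq:taylor}.

\smallskip
\noindent\textbf{Step 3} (Conclusion). We have
$(r+r^{2-2\lambda})\eps^{-2}\le2r^{1-\lambda}\eps^{-2}=2\eps$. So
Lemma~\ref{lem:weight}, \eqref{eq:chi} and the bound \eqref{eq:energy} for $v_r$
yield
\[
m(t)\le m_0+C\eps+\kappa R^{-\lambda}\int_0^tm(s)\,ds\qquad\text{for a.e. }t .
\]
Also
$m_0\le\int|u_0-v_0|w\,dx+\|w\|_2\sup_{|z|\le\eps}\|v_0(\cdot+z)-v_0\|_2$. By
Gronwall's lemma, $m(t)$ is bounded for a.e.\ $t$ by the right-hand side of
\eqref{eq:kato}. The same argument applies with $(v,v_0)$ in place of $(u,u_0)$,
and then the first term of that bound is zero. Since $\int\psi\,dy=w(x)$,
\[
\int|u(t)-v(t)|\,w\,dx\le
\iint\big(|u(t,x)-v_r(t,y)|+|v(t,x)-v_r(t,y)|\big)\psi\,dx\,dy .
\]
Taking expectations and adding the two bounds proves \eqref{eq:kato}.
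\end{proof}

\subsection{Well-posedness}

\subsubsection{Uniqueness of the Entropy Solution}
Let $u$ and $v$ be stochastic entropy solutions. Take $h=h'=0$ in
Lemma~\ref{lem:kato} and let $r\to0$. Translations are continuous in $L^2$, so
for every $R\ge1$ and a.e.\ $t$,
\begin{equation}\label{eq:weighted}
\E\int|u(t)-v(t)|\,w_R\,dx\le e^{\kappa TR^{-\lambda}}\int|u_0-v_0|\,w_R\,dx .
\end{equation}
In particular, $u=v$ a.e.\ if $u_0=v_0$.

\subsubsection{Existence of an Entropy Solution}
Apply Lemma~\ref{lem:kato} to $u_h$ and $u_{h'}$, with the same datum $u_0$,
$r=\max(h,h')\le1$ and $R=1$. The constant is uniform by \eqref{eq:energy}, and
the estimate holds for all $t$ by continuity. Hence $(u_h)$ is Cauchy as $h\to0$
in $C([0,T];E)$, where $E=L^1(\Omega\times\R^d;\PP\otimes w_1\,dx)$.

Choose a sequence $h\to0$ whose consecutive distances in this space are summable.
Let $u=\lim u_h$ where the pointwise limit exists, and $u=0$ elsewhere. Then $u$
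is predictable, $u\in C([0,T];E)$, and $u_h(t)\to u(t)$ a.e.\ for every $t$. By
Fatou's lemma, $u$ satisfies \eqref{eq:energy} with $h=0$. The integral over $z$
in that estimate is then the squared Gagliardo seminorm of $A(u(s))$. Therefore
\[
\sup_{t\le T}\E\|u(t)\|_2^2<\infty,\qquad
A(u)\in L^2(\Omega\times(0,T);H^\lambda(\R^d)).
\]
Being bounded in $L^2(\Omega\times\R^d)$ and continuous in $E$, the map
$t\mapsto u(t)$ is weakly continuous in $L^2(\Omega\times\R^d)$.

To verify \eqref{eq:entropy}, fix $\eta$, $\varphi$ and $r$. Adding a constant to
$\eta$ changes nothing, so assume $\eta(0)=0$. Each of the functions
\[
F=\eta,\quad B_e^\eta,\quad A^\eta,\quad A,\quad\eta''|g|^2,\quad\eta'g
\]
is continuous and satisfies $|F(a)|\le C|a|$. So $F(u_h)$ is bounded in
$L^2(\Omega\times Q_T)$ and tends to $F(u)$ a.e., hence weakly. The factors
$D^h_{-e}\varphi$, $\LL_{h,r}\varphi$ and $\eta'(u_h)\varphi$ converge strongly
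in the same space, to $D^0_{-e}\varphi$, $\LL_{0,r}\varphi$ and
$\eta'(u)\varphi$. The operator $\LL^r$ and the It\^o integral are bounded and
linear, and so preserve weak convergence. Now multiply the $h$-entropy inequality
of $u_h$ by $\mathbf 1_G$, where $G\in\mathcal F$, and take expectations. Every
term converges to the corresponding term for $u$. As $G$ is arbitrary,
\eqref{eq:entropy} holds almost surely.

\subsubsection{Stability and the $BV$ Bound}
For the representatives in $C([0,T];E)$, inequality \eqref{eq:weighted} holds for
every $t$. Letting $R\to\infty$ gives \eqref{eq:contraction} by monotone
convergence.

Now let $u_0\in BV(\R^d)$. The solution with datum $0$ is $0$, and the solution
with datum $u_0(\cdot+z)$ is $u(t,\cdot+z)$. By \eqref{eq:contraction},
\[
\E\|u(t)\|_1\le\|u_0\|_1,\qquad
\E\|u(t,\cdot+z)-u(t)\|_1\le\|u_0(\cdot+z)-u_0\|_1 .
\]
For $p\in L^1(\R^d)$ and a unit vector $\xi$, the limit
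$TV_\xi(p)=\lim_nn\|p(\cdot+\xi/n)-p\|_1\in[0,\infty]$ is the total variation of
the distribution $\xi\cdot\nabla p$. Fatou's lemma gives
$\E\,TV_\xi(u(t))\le TV_\xi(u_0)$. In particular $u(t)\in BV(\R^d)$ almost
surely. For $p\in BV(\R^d)$, the polar decomposition of the measure $\nabla p$
shows that
\[
\int_{|\xi|=1}TV_\xi(p)\,d\xi=TV(p)\int_{|\xi|=1}|\xi_1|\,d\xi .
\]
Integrating over $\xi$ thus yields $\E\,TV(u(t))\le TV(u_0)$. This completes the
proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:approx}: Existence of Approximate Solutions}
\label{sec:approx}

\noindent\textbf{Step 1} (Picard iteration). The map $\cA_h$ is Lipschitz on
$L^2(\R^d)$ and vanishes at $0$. For predictable
$v\in C([0,T];L^2(\Omega\times\R^d))$, let $\Gamma v$ be a jointly measurable
version of the right-hand side of \eqref{eq:approx}, with $v$ in place of $u_h$.
By It\^o's isometry, $\Gamma v$ belongs to the same space and
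\[
\E\|\Gamma v(t)-\Gamma\tilde v(t)\|_2^2
\le C_h\int_0^t\E\|v(s)-\tilde v(s)\|_2^2\,ds .
\]
So some power of $\Gamma$ is a contraction, and $\Gamma$ has a fixed point $u_h$.

\smallskip
\noindent\textbf{Step 2} (Entropy inequality). For convex $\eta\in C^2$ and
non-decreasing Lipschitz $B$,
\[
B^\eta(c)-B^\eta(a)-\eta'(a)\big(B(c)-B(a)\big)
=\int_a^c\big(\eta'(s)-\eta'(a)\big)B'(s)\,ds\ge0 .
\]
Hence, for $v\in L^2(\R^d)$ and $r\ge h$,
\begin{equation}\label{eq:convex}
\eta'(v)\,D^h_eB_e(v)\le D^h_eB_e^\eta(v),\qquad
-\eta'(v)\,\LL_{h,r}A(v)\le-\LL_{h,r}A^\eta(v).
\end{equation}
Let $\eta$ be an entropy and $0\le\phi\in C_c^2(\R^d)$. Writing
$\LL^h=\LL_{h,r}+\LL^r$ and moving $D_e^h$ and $\LL_{h,r}$ onto $\phi$, we obtain
\[
\int\eta'(v)\,\cA_h(v)\,\phi\,dx\le\cD_{h,r}(v,\eta,\phi).
\]
Apply It\^o's formula to $\eta(u_h(t,x))\varphi(t,x)$ for fixed $x$, integrate
over $x$, and use this bound. The result is the $h$-entropy inequality.

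\smallskip
\noindent\textbf{Step 3} (Energy estimate). Apply It\^o's formula to
$u_h(t,x)^2$ for fixed $x$, take expectations and integrate over $x$. This gives
\[
\E\|u_h(t)\|_2^2\le\|u_0\|_2^2
+\E\int_0^t\Big(2\int u_h\,\cA_h(u_h)\,dx+L^2\|u_h\|_2^2\Big)ds .
\]
Let $v\in L^2(\R^d)$ and $\eta(a)=a^2/2$. Then $B_e^\eta(v)\in L^1(\R^d)$, so
\eqref{eq:convex} gives $\int v\,D_e^hB_e(v)\,dx\le0$. By the symmetry of $\mu$
and the assumptions on $A$,
\begin{align*}
2\int v\,\LL^hA(v)\,dx
&=\int_{|z|>h}\int\big(v(x+z)-v(x)\big)\big(A(v(x+z))-A(v(x))\big)\,dx\,\mu(dz)\\
&\ge\frac1L\int_{|z|>h}\|A(v(\cdot+z))-A(v)\|_2^2\,\mu(dz).
\end{align*}
Gronwall's lemma now yields \eqref{eq:energy}. \qed

\appendix
\section{The Class of Entropies}\label{app}

In \cite[Definition 1.2]{BKV} the entropies are written $\eta(\cdot-k)$, with
$\eta\ge0$ convex and of class $C^2$, and the test functions need not vanish at
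time $T$. The fluxes there differ from ours by constants, which do not affect
$\cD_r$. No growth condition on $\eta$ is stated, so the inequality is understood
for those $\eta$ for which its terms are defined.

Lemma~\ref{lem:subst} uses only the non-negative entropies \eqref{eq:etak}, which
are admissible in that definition. So our uniqueness proof applies to solutions
in the sense of \cite{BKV}.

Conversely, let $u$ satisfy Definition~\ref{def:solution}. Let $\eta\ge0$ be a
convex $C^2$ function for which the terms of \eqref{eq:entropy} are defined. By
this we mean that, almost surely, $\eta(u_0)$ and $\eta(u)$ are integrable on
bounded sets, the Lebesgue integrals converge absolutely, and
$\int|\eta'(u)||g(u)|\varphi\,dx\in L^2(0,T)$. Choose continuous, compactly
supported cut-offs $0\le\zeta_n\le1$ equal to $1$ on $[-n,n]$. Define entropies
$\eta_n$ by $\eta_n''=\zeta_n\eta''$, $\eta_n(0)=\eta(0)$ and
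$\eta_n'(0)=\eta'(0)$. Then $\eta_n=\eta$ on $[-n,n]$, and
\[
0\le\eta_n''\le\eta'',\qquad|\eta_n'|\le|\eta'|+|\eta'(0)|,\qquad
\big(|\eta_n|+|f^{\eta_n}|+|A^{\eta_n}|\big)(a)\le C\big(1+|a|+\eta(a)\big).
\]
Dominated convergence, for Lebesgue and It\^o integrals, gives
\eqref{eq:entropy} for $\eta$. If $\varphi$ does not vanish near time $T$, apply
this to $\theta_n(t)\varphi$, where $\theta_n\in C_c^1([0,T))$ is non-increasing,
$\theta_n(0)=1$ and $\theta_n\to1$ on $[0,T)$. The extra term
$\int_{Q_T}\eta(u)\varphi\,\theta_n'\,dx\,dt$ is non-positive and can be dropped
before letting $n\to\infty$. Thus $u$ is a solution in the sense of \cite{BKV}.

\begin{thebibliography}{99}

\bibitem{Alibaud} N.~Alibaud, Entropy formulation for fractal conservation laws,
\emph{J. Evol. Equ.} 7 (2007), 145--175.

\bibitem{BVW} C.~Bauzet, G.~Vallet and P.~Wittbold, The Cauchy problem for
conservation laws with a multiplicative stochastic perturbation,
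\emph{J. Hyperbolic Differ. Equ.} 9 (2012), 661--709.

\bibitem{BKV0} N.~Bhauryal, U.~Koley and G.~Vallet, The Cauchy problem for a
fractional conservation laws driven by L\'evy noise, arXiv:1904.10487.

\bibitem{BKV} N.~Bhauryal, U.~Koley and G.~Vallet, A fractional degenerate
parabolic-hyperbolic Cauchy problem with noise, arXiv:2008.03141.

\bibitem{BV} M.~Bonforte and J.~L.~V\'azquez, Quantitative local and global a
priori estimates for fractional nonlinear diffusion equations,
\emph{Adv. Math.} 250 (2014), 242--284.

\bibitem{Chaudhary} A.~Chaudhary, Stochastic degenerate fractional conservation
laws, arXiv:2109.11889.

\bibitem{CJ} S.~Cifani and E.~R.~Jakobsen, Entropy solution theory for fractional
degenerate convection-diffusion equations,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 413--441.

\bibitem{CM} M.~G.~Crandall and A.~Majda, Monotone difference approximations for
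scalar conservation laws, \emph{Math. Comp.} 34 (1980), 1--21.

\bibitem{DPZ} G.~Da~Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite
Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{DGG} K.~Dareiotis, M.~Gerencs\'er and B.~Gess, Entropy solutions for
stochastic porous media equations, \emph{J. Differential Equations} 266 (2019),
3732--3763.

\bibitem{DV} A.~Debussche and J.~Vovelle, Scalar conservation laws with
stochastic forcing, \emph{J. Funct. Anal.} 259 (2010), 1014--1042; revised
version, arXiv:1001.5415.

\bibitem{DHL} Q.~Du, Z.~Huang and P.~G.~LeFloch, Nonlocal conservation laws. I.
A new class of monotonicity-preserving models, arXiv:1611.08726.

\bibitem{EJ} J.~Endal and E.~R.~Jakobsen, $L^1$ contraction for bounded
(nonintegrable) solutions of degenerate parabolic equations,
\emph{SIAM J. Math. Anal.} 46 (2014), 3957--3982.

\bibitem{FN} J.~Feng and D.~Nualart, Stochastic scalar conservation laws,
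\emph{J. Funct. Anal.} 255 (2008), 313--373.

\bibitem{KS} K.~H.~Karlsen and E.~B.~Storr{\o}sten, On stochastic conservation
laws and Malliavin calculus, arXiv:1507.05518.

\bibitem{KV} U.~Koley and G.~Vallet, On the rate of convergence of a numerical
scheme for fractional conservation laws with noise, arXiv:2202.10811.

\bibitem{Kruzkov} S.~N.~Kru\v{z}kov, First order quasilinear equations in several
independent variables, \emph{Math. USSR Sb.} 10 (1970), 217--243.

\bibitem{Kuznetsov} N.~N.~Kuznetsov, Accuracy of some approximate methods for
computing the weak solutions of a first-order quasi-linear equation,
\emph{USSR Comput. Math. Math. Phys.} 16 (1976), no.~6, 105--119.

\bibitem{Protter} P.~E.~Protter, \emph{Stochastic Integration and Differential
Equations}, 2nd ed., Springer, 2005.

\end{thebibliography}
\end{document}
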